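\documentclass[12pt, a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Nhol}{N^{\mathrm{hol}}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Convergence of the mirror to a rational elliptic surface via B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
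\maketitle

\begin{abstract}
Gross, Hacking and Keel attach a formal mirror family to a Looijenga pair $(S,D)$. Barrott proved that this family converges near the origin of its base when $S$ is a rational elliptic surface and $D$ is an $I_4$ fibre.

We give a short proof, valid whenever the intersection matrix of $D$ is negative semi-definite but not negative definite. B\'ezout's theorem shows that the Gromov-Witten invariants in the construction grow at most exponentially. A geometric series then carries this bound to the equations of the mirror.
\end{abstract}

\section*{Introduction}

The Gross-Siebert approach to mirror symmetry is at its most explicit for surfaces. A \emph{Looijenga pair} $(S,D)$ is a smooth projective rational surface with a singular nodal anti-canonical curve $D=D_1+\dots+D_n$. Its mirror is constructed in~\cite{GHK} from an algebra with a basis of theta functions,
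\[\vartheta_p\vartheta_q=\sum_r\alpha_{pq}^r\vartheta_r .\]
The structure constants $\alpha_{pq}^r$ are formal series in monomials $z^\gamma$, where $\gamma$ runs over a monoid $P$ of curve classes. They are polynomials if the matrix $(D_i\cdot D_j)$ is not negative semi-definite. We are concerned with the borderline case, which includes a rational elliptic surface with an $I_n$ fibre.

\begin{theorem}[The mirror converges]\label{thm:main}
Suppose that $(D_i\cdot D_j)$ is negative semi-definite but not negative definite.
\begin{enumerate}
\item There is an analytic neighbourhood $U$ of the origin of $\Spec\CC[P]$ on which every $\alpha_{pq}^r$ converges absolutely and uniformly.
\item After shrinking $U$, the formal mirror family is the completion of a flat family over $U$, cut out in some $U\times\CC^N$ by finitely many polynomials with coefficients holomorphic on $U$.
\end{enumerate}
\end{theorem}

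Convergence was asserted in the first version of~\cite{GHK}, with a proof which turned out to be incorrect. Barrott~\cite{Barrott} established it for an $I_4$ fibre, where only sections and bisections enter the equations. He counts the sections following Bryan and Leung~\cite{BL}. He lifts the bisections to a $K3$-fibred threefold, applies Givental's mirror theorem there, and returns to $S$ by comparing virtual classes on the various components of the moduli spaces. Recently Mizuno~\cite[Theorem A]{Mizuno}, in a study of the modular properties of these series, treated all pairs with $D$ nef and $D^2=0$. He obtains convergence on the whole region $0<|z^{D}|<1$ of the torus, which we do not recover. Our contribution is a simpler proof of convergence near the origin.

Mizuno's region requires the invariants in the classes $\beta+kD$ to grow subexponentially in $k$. A neighbourhood of the origin requires only an exponential bound, and this holds on every Looijenga pair for an elementary reason. The formula of Gross, Pandharipande and Siebert~\cite{GPS} expresses each invariant through counts of rational curves in a toric surface passing through $s$ boundary points, each count being divided by $s!$. In degree $d$ these curves are the solutions of $s$ equations of degree at most a constant times $d$. There are therefore at most $(Cd)^s$ of them, and $\sum_s (Cd)^s/s!=e^{Cd}$.

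Section~\ref{sec:construction} recalls the construction of the mirror. Section~\ref{sec:GW} proves the exponential bound, Section~\ref{sec:lines} passes it to broken lines, and Section~\ref{sec:family} deduces the theorem. From mirror symmetry we quote only the formal construction and the formula of~\cite{GPS} on which that construction already rests. Neither contains an estimate. We use no result of~\cite{Barrott} or~\cite{Mizuno}, and no elliptic fibration.

Several of the ideas have earlier sources. Limiting the number of bends of a broken line by a height function is taken from~\cite[Section 1]{Barrott}. Our bookkeeping of exponents is the torus grading of~\cite[Section 5]{GHK}. The closest precedent we know for Section~\ref{sec:GW} is Weist's bound~\cite{Weist} on Euler characteristics of Kronecker moduli spaces. He counts trees to estimate the terms of a formula which is identified with that of~\cite{GPS} in~\cite{RSW}. The relation between exponential bounds and analyticity for general wall-crossing data is discussed in~\cite{KS}.

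We work over $\CC$, and assume $n\geq3$ until Remark~\ref{rem:small}. As in~\cite{GHK}, $P\subset A_1(S)$ is the monoid of integral points of a strictly convex rational polyhedral cone containing the effective classes. The \emph{origin} is the point defined by the maximal monomial ideal $\fm\subset\CC[P]$. Fix a homomorphism $\deg:A_1(S)\to\ZZ$ which is positive on $P\setminus\{0\}$. The number of elements of $P$ of degree at most $d$ grows polynomially in $d$, and any linear function is bounded on $P$ by a multiple of $\deg$. For a vector $m$ we write $|m|$ for the sum of the absolute values of its coordinates.

\section{The Gross-Hacking-Keel construction}\label{sec:construction}

We recall the definitions of~\cite[Sections 1--3]{GHK} in coordinates suited to making estimates.

\begin{construction}
Let $v_1,\dots,v_n$ be the standard basis of $\ZZ^n$, indexed cyclically. The \emph{dual intersection complex} $B\subset\RR^n$ is the union of the cones $\sigma_i=\RR_{\geq0}v_i+\RR_{\geq0}v_{i+1}$. Put $\rho_i=\RR_{\geq0}v_i$ and $B(\ZZ)=B\cap\ZZ^n$. For $m,m'$ in the span of $\sigma_i$, let $m\wedge m'$ be their determinant in the basis $v_i,v_{i+1}$, so that $|m\wedge m'|\leq|m||m'|$. Define
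\[u:A_1(S)\to\ZZ^n,\qquad u(\gamma)=\sum_i(\gamma\cdot D_i)v_i .\]
The affine structure on $B$ identifies tangent vectors on the two sides of $\rho_i$ when they differ by a multiple of $u(D_i)=v_{i-1}+D_i^2v_i+v_{i+1}$. Replacing $\deg$ by a multiple, we assume that $|u(\gamma)|\leq\deg\gamma$ for all $\gamma\in P$.
\end{construction}

Suppose that $u(\beta)=k_\beta v$ with $v\in B(\ZZ)$ primitive and $k_\beta>0$. Choose a \emph{toric blow-up} $\pi:\tilde S\to S$, that is, a sequence of blow-ups at nodes of the boundary, on which $v$ corresponds to a boundary component. Then $\beta$ has a unique lift $\tilde\beta$ with intersection number $k_\beta$ with this component and $0$ with the others. Let $N_\beta$ be the relative Gromov-Witten invariant counting rational curves of class $\tilde\beta$ which meet the boundary at a single point~\cite[Section 3.1]{GHK}. It is independent of $\pi$ and vanishes unless $\beta\in P$. The \emph{canonical scattering diagram} attaches to each rational ray $\fd\subset B$ the series
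\[f_\fd=\exp\Big(\sum_{u(\beta)\in\fd\setminus\{0\}}k_\beta N_\beta\,z^\beta x^{-u(\beta)}\Big).\]

\begin{definition}\label{def:broken}
Let $p\in B(\ZZ)\setminus\{0\}$, and let $Q\in B$ lie on no rational ray. A \emph{broken line from $p$ to $Q$} is a path in $B\setminus\{0\}$ made of finitely many straight segments, each contained in one of the $\sigma_i$. Each segment carries a monomial $cz^\gamma x^m$ and has velocity $-m$. The first comes from infinity and carries $x^p$, and the last ends at $Q$.

Consecutive segments carry different monomials. They meet at a \emph{break}, where the path crosses a rational ray $\fd$ transversally. If $v$ is the primitive generator of $\fd$, the monomial following $cz^\gamma x^m$ is a term of
\begin{equation}\label{eqn:bend}
cz^\gamma x^mf_\fd^{|m\wedge v|}=cz^\gamma x^m\sum_{k\geq0}\frac1{k!}\Big(\sum_{u(\beta)\in\fd\setminus\{0\}}|m\wedge u(\beta)|\,N_\beta\,z^\beta x^{-u(\beta)}\Big)^k ,
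\end{equation}
multiplied by $(z^{D_i}x^{-u(D_i)})^{|m\wedge v_i|}$ in the case $\fd=\rho_i$.
\end{definition}

The last factor accounts for the change of chart across $\rho_i$ and for the kink of the piecewise linear function of~\cite{GHK} there. Up to a scalar, every change of monomial is multiplication by some $z^\delta x^{-u(\delta)}$. Hence on every segment
\begin{equation}\label{eqn:exponent}
m=p-u(\gamma),\qquad\text{and so}\qquad|m|\leq|p|+\deg\gamma .
\end{equation}

For $p,q,r\in B(\ZZ)$ with $p,q\neq0$ put $\alpha_{pq}^r=\sum_{\gamma\in P}\alpha_{pq}^r(\gamma)z^\gamma$, where
\begin{equation}\label{eqn:product}
\alpha_{pq}^r(\gamma)=\sum c_1c_2 .
\end{equation}
This sum is over pairs of broken lines, from $p$ and from $q$ to a common point $Q$, whose final monomials $c_iz^{\gamma_i}x^{m_i}$ satisfy $\gamma_1+\gamma_2=\gamma$ and $m_1+m_2=r$. The point $Q$ is fixed sufficiently close to $r$, depending on $\gamma$.

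\begin{theorem}[The formal mirror]\label{thm:formal}
For each $k\geq1$ the $\alpha_{pq}^r$ make $\bigoplus_{p\in B(\ZZ)}(\CC[P]/\fm^k)\vartheta_p$ a finitely generated, commutative and associative algebra with unit $\vartheta_0$.
\end{theorem}

\begin{proof}
See~\cite[Theorems 0.1 and 2.34]{GHK}.
\end{proof}

The spectra of these algebras form the \emph{formal mirror family}.

The hypothesis of Theorem~\ref{thm:main} enters through a divisor $F=\sum a_iD_i$ with positive integer coefficients and $F\cdot D_i=0$ for all $i$. To find one, take a non-zero integral vector in the kernel of the intersection matrix and replace its entries by their absolute values. This does not decrease its square, so by semi-definiteness it stays in the kernel. No entry vanishes, since $a_i=0$ would force $a_{i-1}=a_{i+1}=0$. Define the \emph{height} $y:\ZZ^n\to\ZZ$ to be the linear map with $y(v_i)=a_i$. Then
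\begin{equation}\label{eqn:height}
y(u(\gamma))=F\cdot\gamma,\qquad y(p)\geq|p|\quad\text{for }p\in B(\ZZ).
\end{equation}

\begin{example}
For an $I_4$ fibre we take $F=D$. The equations of the mirror in~\cite{Barrott} are the expansions of $\vartheta_{v_1}\vartheta_{v_3}$, $\vartheta_{v_2}\vartheta_{v_4}$ and the $\vartheta_{v_i}^2$ in the theta basis. Their coefficients are among the $\alpha_{pq}^r$, so Barrott's theorem is contained in Theorem~\ref{thm:main}.
\end{example}

\section{Counting curves in a toric model}\label{sec:GW}

In this section $(S,D)$ may be any Looijenga pair. By~\cite[Proposition 1.3]{GHK} some toric blow-up $S'$ of $S$ is obtained from a smooth toric surface by blowing up smooth points of its boundary. The $N_\beta$ are deformation invariant~\cite[Lemma 3.9]{GHK}, so in computing them we may take these points to be distinct. Let $E_1,\dots,E_\ell$ be the exceptional curves, and let $\nu_j\in\ZZ^2$ be the primitive generator of the ray of the toric divisor below $E_j$. For $\nu_j=(\nu_j',\nu_j'')$, the character $\chi_j(X,Y)=X^{-\nu_j''}Y^{\nu_j'}$ is a coordinate on the interior of this divisor.

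\begin{definition}
Let $\mathbf j\in\{1,\dots,\ell\}^s$ and $\mathbf w\in\ZZ_{>0}^s$, with $s\geq1$. Consider the maps
\[\varphi:\CC\setminus\{t_1,\dots,t_s\}\to(\CC^*)^2,\qquad
\varphi(t)=\Big(c'\prod_a(t-t_a)^{w_a\nu_{j_a}'},\ c''\prod_a(t-t_a)^{w_a\nu_{j_a}''}\Big),\]
where $c',c''\in\CC^*$ and the $t_a$ are distinct labelled points. These are the rational curves in the toric surface which meet the divisor of $\nu_{j_a}$ to order $w_a$ at $t_a$, and otherwise meet the boundary only at $t=\infty$. Fix general $\xi_1,\dots,\xi_s\in\CC^*$. Then $\Nhol(\mathbf j,\mathbf w)$ is the number of such maps with $(\chi_{j_a}\circ\varphi)(t_a)=\xi_a$ for all $a$. They are taken up to affine reparametrisation of $\CC$ and weighted by $1/|\mathrm{Aut}|$.
\end{definition}

Given $\beta$, choose the toric blow-up $\tilde S$ to dominate $S'$, and regard the $E_j$ as curves on $\tilde S$.

\begin{theorem}[The formula of Gross, Pandharipande and Siebert]\label{thm:GPS}
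If $\tilde\beta=kE_j$ for some $j$ and $k$, then $N_\beta=(-1)^{k-1}/k^2$. Otherwise
\begin{equation}\label{eqn:GPS}
N_\beta=\sum_{s\geq1}\frac1{s!}\sum_{\mathbf j,\mathbf w}\Nhol(\mathbf j,\mathbf w)\prod_{a=1}^s\frac{(-1)^{w_a-1}}{w_a}.
\end{equation}
The inner sum, which may be empty, is over $\mathbf j\in\{1,\dots,\ell\}^s$ and $\mathbf w\in\ZZ_{>0}^s$ such that $\sum_{a:\,j_a=j}w_a=\tilde\beta\cdot E_j$ for every $j$.
\end{theorem}

\begin{proof}
Apart from the multiple covers of the $E_j$, the non-zero $N_\beta$ are invariants of the kind considered in~\cite{GPS}, by~\cite[Theorem 3.25]{GHK} and its proof. The two formulae are~\cite[Propositions 5.2 and 5.3]{GPS}, where the relative invariants of the toric surface equal the counts $\Nhol$ by~\cite[Theorem 4.4]{GPS}. The sum there is over unordered collections, each weighted by the inverse of the order of its symmetry group. We sum over ordered collections and divide by $s!$.
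\end{proof}

Put $\kappa=\max_j|\nu_j|^2$.

\begin{lemma}[Bounds on the number of toric curves]\label{lem:Bezout}
If $W=w_1+\dots+w_s$, then $0\leq\Nhol(\mathbf j,\mathbf w)\leq(\kappa W)^s$.
\end{lemma}

\begin{proof}
The parameters $(c',c'',t_1,\dots,t_s)$ range over a Zariski open set $V\subset\CC^{s+2}$, and the conditions on them read
\begin{equation}\label{eqn:system}
\chi_{j_a}(c',c'')\prod_{b\neq a}(t_a-t_b)^{w_b\det(\nu_{j_a},\nu_{j_b})}=\xi_a,\qquad a=1,\dots,s.
\end{equation}
As the $\xi_a$ are general, the solution set $Z\subset V$ is empty or of pure dimension two. The two-dimensional group of affine reparametrisations acts on $Z$, with finite stabilisers because $\varphi$ is not constant. Each orbit is therefore dense in an irreducible component of $Z$, and different orbits give different components. So $\Nhol(\mathbf j,\mathbf w)$ is at most the number of components of $Z$.

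Clearing denominators turns the $a$-th equation of~\eqref{eqn:system} into a polynomial equation of degree at most $|\nu_{j_a}|+\kappa\sum_{b\neq a}w_b\leq\kappa W$. By B\'ezout's theorem, in the form of~\cite[Example 12.3.1]{Fulton}, the common zero locus of $s$ polynomials of degree at most $\kappa W$ has at most $(\kappa W)^s$ irreducible components, whatever their dimensions. The set $Z$ is Zariski open in this locus, so it satisfies the same bound.
\end{proof}

\begin{proposition}[The invariants are exponentially bounded]\label{prop:GW}
There is a constant $C$ such that $|N_\beta|\leq C^{\deg\beta}$ for all $\beta$.
\end{proposition}

\begin{proof}
If $\tilde\beta$ is a multiple of some $E_j$ then $|N_\beta|\leq1$. Otherwise put $E=\sum E_j$ and $W=\tilde\beta\cdot E$. Every $\mathbf w$ in~\eqref{eqn:GPS} is a composition of $W$, so the inner sum has at most $2^W\ell^s$ terms. Lemma~\ref{lem:Bezout} gives
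\[|N_\beta|\leq2^W\sum_{s\geq1}\frac{(\ell\kappa W)^s}{s!}\leq(2e^{\ell\kappa})^W\]
when $W>0$, and $N_\beta=0$ when $W\leq0$.

It remains to compare $W$ with $\deg\beta$. The divisor $L=\pi_*E$ on $S$ does not depend on $\beta$. The difference $\pi^*L-E$ is an effective sum of boundary components, which $\tilde\beta$ meets non-negatively. Hence $W\leq L\cdot\beta$, and this is at most a fixed multiple of $\deg\beta$.
\end{proof}

\section{Summing over broken lines}\label{sec:lines}

We return to the hypothesis of Theorem~\ref{thm:main}. We will record a broken line as a word, and then sum over all words.

A \emph{letter} is either one of the symbols $D_1,\dots,D_n$ or a class $\beta$ with $N_\beta\neq0$. To each letter we attach a ray and a weight. The letter $D_i$ has ray $\rho_i$ and weight $\omega(D_i)=1$. The letter $\beta$ has ray $\RR_{\geq0}u(\beta)$ and weight $\omega(\beta)=|u(\beta)||N_\beta|$. Every letter has positive degree, and there are polynomially many of each degree. By Proposition~\ref{prop:GW} we may therefore fix $\epsilon>0$ so small that
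\begin{equation}\label{eqn:epsilon}
\sum_{\text{letters }\delta}\omega(\delta)\,\epsilon^{\deg\delta}\leq\frac12 .
\end{equation}

\begin{lemma}[Broken lines are bounded]\label{lem:lines}
Fix $p$ and $Q$, and let $cz^\gamma x^m$ denote the final monomial of a broken line from $p$ to $Q$. Then $F\cdot\gamma\geq0$, and summing over all such broken lines we have
\[\sum\frac{|c|\,\epsilon^{\deg\gamma}}{(|p|+\deg\gamma)^{F\cdot\gamma}}\leq2 .\]
\end{lemma}

\begin{proof}
At each break expand the $k$-th power in~\eqref{eqn:bend} as a sum over sequences $\beta_1,\dots,\beta_k$. For a choice of sequence write down its letters, followed by $|m\wedge v_i|$ copies of $D_i$ if the break lies on $\rho_i$. Doing this along the whole line expresses $c$ as a sum of contributions indexed by words $\delta_1\cdots\delta_t$ with $\delta_1+\dots+\delta_t=\gamma$.

Each word occurs at most once among all the broken lines from $p$ to $Q$. Indeed, every break contributes at least one letter, and consecutive breaks lie on different rays by transversality. So the breaks correspond to the maximal runs of letters with a common ray. The word thus determines the ray of each break and, by~\eqref{eqn:exponent}, the velocity of each segment. These data determine the path, which can be traced backwards from $Q$.

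We have $F\cdot D_i=0$, whereas $F\cdot\beta\geq1$ for each letter $\beta$ by~\eqref{eqn:height}. Hence $F\cdot\gamma\geq0$, and the word contains at most $F\cdot\gamma$ letters of the form $\beta$. By~\eqref{eqn:exponent} each of these contributes a factor of absolute value
\[|m\wedge u(\beta)||N_\beta|\leq(|p|+\deg\gamma)\,\omega(\beta),\]
where $m$ is the exponent just before the break. The only other factors are the $1/k!$. The contribution of the word to $c$ therefore has absolute value at most $(|p|+\deg\gamma)^{F\cdot\gamma}\prod_i\omega(\delta_i)$. By~\eqref{eqn:epsilon} the sum in the statement is at most
\[\sum_{t\geq0}\ \sum_{\delta_1,\dots,\delta_t}\ \prod_{i=1}^t\omega(\delta_i)\,\epsilon^{\deg\delta_i}\leq\sum_{t\geq0}2^{-t}=2 .\qedhere\]
\end{proof}

\section{Building the analytic family}\label{sec:family}

The bound of Lemma~\ref{lem:lines} does not depend on $Q$, so it applies directly to the product formula.

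\begin{proposition}[Bounding the structure constants]\label{prop:constants}
Put $h=y(p)+y(q)-y(r)$. If $\alpha_{pq}^r(\gamma)\neq0$, then $u(\gamma)=p+q-r$ and $h=F\cdot\gamma\geq0$. Moreover
\[|\alpha_{pq}^r(\gamma)|\leq4\,(|p|+|q|+\deg\gamma)^h\,\epsilon^{-\deg\gamma}.\]
\end{proposition}

\begin{proof}
Take a pair of broken lines in~\eqref{eqn:product}. By~\eqref{eqn:exponent} we have $r=m_1+m_2=p+q-u(\gamma)$. Applying $y$ gives $h=F\cdot\gamma_1+F\cdot\gamma_2$, and both terms are non-negative. Hence
\[(|p|+\deg\gamma_1)^{F\cdot\gamma_1}(|q|+\deg\gamma_2)^{F\cdot\gamma_2}\leq(|p|+|q|+\deg\gamma)^h .\]
Now multiply together the inequalities of Lemma~\ref{lem:lines} for $p$ and for $q$, and keep only the pairs which appear in~\eqref{eqn:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $U$ be the set on which $|z^\gamma|<(\epsilon/2)^{\deg\gamma}$ for all non-zero $\gamma\in P$. It suffices to impose this on finitely many generators, so $U$ is an open neighbourhood of the origin. On $U$ a non-zero series $\alpha_{pq}^r$ is dominated by
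\[4\sum_{\gamma\in P}(|p|+|q|+\deg\gamma)^h\,2^{-\deg\gamma}<\infty .\]
This proves the first part.

Let $\cO$ be the ring of germs of holomorphic functions at the origin. It is a Noetherian local ring, and it embeds in the $\fm$-adic completion of $\CC[P]$. By~\eqref{eqn:height} there are finitely many $r\in B(\ZZ)$ with $y(r)\leq y(p)+y(q)$, so the $\alpha_{pq}^r$ define a product on the free module $A=\bigoplus_p\cO\vartheta_p$. This product is commutative and associative by Theorem~\ref{thm:formal}, and the quotients $A/\fm^kA$ are the algebras of the formal mirror.

Let $A_d\subset A$ be the finite free submodule spanned by the $\vartheta_p$ with $y(p)\leq d$. Proposition~\ref{prop:constants} shows that $A_dA_{d'}\subset A_{d+d'}$ and, on taking $\gamma=0$, that $A/\fm A$ is graded by height. Choose finitely many theta functions generating $A/\fm A$. The monomials in them of total height at most $d$ span $A_d/\fm A_d$, so they span $A_d$ by Nakayama's lemma. Thus $A$ is a finitely generated $\cO$-algebra, say
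\[A=\cO[X_1,\dots,X_N]/(g_1,\dots,g_M).\]
Shrink $U$ so that the coefficients of the $g_i$ are holomorphic on it. Since $A$ is flat over $\cO=\varinjlim\cO(U)$, after shrinking again the $g_i$ define a flat family over $U$~\cite[Th\'eor\`eme 11.2.6]{EGA}. This proves the second part.
\end{proof}

\begin{remark}\label{rem:small}
If $n\leq2$, take a toric blow-up $\pi$ with at least three boundary components. It again satisfies the hypothesis of the theorem, and the structure constants of $(S,D)$ are obtained from its structure constants by replacing $z^{\tilde\gamma}$ with $z^{\pi_*\tilde\gamma}$. The classes $\tilde\gamma$ occurring in a given $\alpha_{pq}^r$ all have the same $u(\tilde\gamma)$, and hence the same $\tilde\gamma-\pi^*\pi_*\tilde\gamma$. So $\gamma=\pi_*\tilde\gamma$ determines $\tilde\gamma$, and $\deg\tilde\gamma\leq C'\deg\gamma+C_{pqr}$ with $C'$ independent of $p,q,r$. The coefficients are again bounded by a polynomial in $\deg\gamma$ times a fixed exponential, and the proof above applies.
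\end{remark}

\section*{Further questions}

Our estimate discards the signs in~\eqref{eqn:GPS} and gives only a small neighbourhood of the origin. It would be interesting to know whether an equally short argument yields the subexponential growth needed for Mizuno's region. In another direction, Proposition~\ref{prop:GW} also holds when $D$ is negative definite. There is then no divisor $F$ to limit the bends or to filter the algebra, and one can ask whether the same bound still leads to an analytic family.

\end{document}
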